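\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{examples}[thm]{Examples}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\def\CC{{\mathbb{C}}}
\def\RR{{\mathbb{R}}}
\def\QQ{{\mathbb{Q}}}
\def\ZZ{{\mathbb{Z}}}
\def\PP{{\mathbb{P}}}
\def\OO{{\mathcal{O}}}
\def\cA{{\mathcal{A}}}
\def\cD{{\mathcal{D}}}
\def\cK{{\mathcal{K}}}
\def\cL{{\mathcal{L}}}
\def\cM{{\mathcal{M}}}
\def\cP{{\mathcal{P}}}
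\def\cW{{\mathcal{W}}}
\def\St{{\mathrm{St}}}
\def\Stop{{\mathrm{St}^{\mathrm{top}}}}

\begin{document}

\title{The homotopy type of spaces of Steiner bundles\\ on smooth projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove an Oka principle for Steiner bundles $0\to F^s\to \OO_X^t\to E\to 0$ of any rank $r\geq \dim X$ on a smooth complex projective variety $X$. If $F^\vee$ defines an injective map to a Grassmannian, the space of algebraic presentations has the same homotopy groups as the space of continuous ones, in a range that grows linearly with $s$. As a consequence we find the stable rational cohomology of the moduli space of rank $n$ Steiner bundles on $\PP^n$, and we identify, in a stable range, the homotopy groups of the complement of the hyperdeterminant of boundary format. We also extend Segal's theorem, in its homotopy form, to holomorphic maps $X\to\PP^m$ for every $m\geq\dim X$, answering a question of Aumonier.
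\end{abstract}

\section*{Introduction}

Steiner bundles on $\PP^n$ are the vector bundles presented by a matrix of linear forms. They were introduced by Dolgachev and Kapranov in \cite{DK}, the first examples being due to Schwarzenberger \cite{Sc}, and were extended to other smooth projective varieties in \cite{MS}. Much of their study has concerned special Steiner bundles: in \cite{V}, \cite{AO}, \cite{A}, \cite{AM} and \cite{AMS}, Schwarzenberger bundles are recognized, in increasing generality, by the size of their jumping loci.

A general Steiner bundle of fixed rank and large first Chern class on $\PP^n$, $n\geq 2$, has an empty jumping locus, and much less is known about the global structure of the family of all Steiner bundles. In rank $n$, Ancona and Ottaviani \cite{AO} describe the moduli space as a quotient of the variety of matrices of boundary format with non-zero hyperdeterminant. The computation of the homotopy groups of varieties of nondegenerate multidimensional matrices is one of the open problems in \cite{O}.

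The model for such a computation is Segal's theorem \cite{Se} that holomorphic maps $\PP^1\to\PP^m$ of large degree approximate continuous maps. It was extended to higher-dimensional sources by Mostovoy \cite{Mo1,Mo2} and Aumonier \cite{Au1,Au2}. These results do not cover our situation, for two reasons. First, their range grows with the positivity of the bundles involved, whereas the entries of a Steiner matrix remain linear however large the matrix is. Second, when the forbidden locus is a hypersurface, as the hyperdeterminant is, they only compare homology. For maps $X\to\PP^m$ with $m=\dim X$, Aumonier asks in \cite[\S 1.2]{Au2} whether homotopy groups can be compared in cases other than $X=\PP^1$.

The purpose of this paper is to overcome both difficulties. We prove that, on any smooth projective variety $X$ and in any rank $r\geq\dim X$, algebraic and continuous Steiner presentations have the same homotopy groups in a range that tends to infinity either with the size of the matrix or with the positivity of its entries.

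In Section 1 we introduce the two spaces to be compared and prove the estimate that replaces positivity when the matrix is large (see Lemma \ref{lem-defect}).

In Section 2 we compare their homology (see Theorem \ref{thm-homology}). The general strategy is that of Vassiliev \cite{Va}, Mostovoy and Aumonier.

In Section 3 we treat bundles of rank $\dim X$, for which the spaces are not simply connected, and prove a vanishing theorem for homology with twisted coefficients (see Theorem \ref{thm-twisted}).

In Section 4 we prove the main result (see Theorem \ref{thm-main}).

In Section 5 we answer Aumonier's question (see Theorem \ref{thm-segal}) and apply the main result to hyperdeterminants. We then show that the stable rational cohomology of the moduli space of rank $n$ Steiner bundles on $\PP^n$ is an explicit exterior algebra, whose first generator is detected by the Schwarzenberger bundles (see Theorem \ref{thm-moduli} and Proposition \ref{prop-schw}).

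\section{Spaces of Steiner bundles}

This section sets up the objects of the paper and studies linear relations among the vectors on which a presentation can degenerate.

\begin{notation}
We work over $\CC$, with the classical topology. Throughout, $X$ is a connected smooth projective variety of dimension $n\geq 1$ and $F$ is a vector bundle of rank $f\geq 1$ on $X$ whose dual is globally generated. We put $V=H^0(F^\vee)^*$, so that each fibre $F_x$ is a subspace of $V$. We always assume that the morphism
$$\sigma:X\longrightarrow G(f,V),\qquad x\longmapsto F_x,$$
is injective.

We fix vector spaces $S$ and $T$ of dimensions $s\geq 1$ and $t$, and we assume that
$$r:=t-sf\geq n.$$
Projective spaces and projective bundles parametrize lines. A map is called $m$-connected if it is bijective on $\pi_i$ for $i<m$ and surjective on $\pi_m$.
\end{notation}

\begin{defi}
Let $\cA=\Hom(S\otimes F,T\otimes\OO_X)=\Hom(S\otimes V,T)$. We denote by $\St\subset\cA$ the open set of morphisms that are injective on every fibre. Its points are the presentations of \emph{Steiner bundles}
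$$0\to S\otimes F\to T\otimes\OO_X\to E\to 0$$
of rank $r$. We denote by $\Stop$ the space of continuous bundle maps $S\otimes F\to X\times T$ that are injective on every fibre, with the uniform topology.
\end{defi}

When $(F,\OO_X)$ is a strongly exceptional pair, these are the $(F,\OO_X)$-Steiner bundles of \cite{MS} and \cite{AMS}. We will not need that condition. Some hypothesis on $\sigma$ is unavoidable, since $\St$ only depends on the image $\sigma(X)$.

The space $\Stop$ is the space of sections of a bundle over $X$ whose fibre is homotopy equivalent to the Stiefel manifold $U(t)/U(r)$. The range in which it can be compared with $\St$ is governed by the following notion.

\begin{defi}\label{def-adm}
An integer $k\geq 3$ is \emph{admissible} if at least one of the following holds:
\begin{enumerate}
\item[(a)] $s\geq (n+f+1)k$;
\item[(b)] for any $k$ distinct points $x_1,\dots,x_k\in X$, the sum $F_{x_1}+\dots+F_{x_k}\subset V$ is direct.
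\end{enumerate}
\end{defi}

\begin{examples}\label{ex}\mbox{}
\begin{itemize}
\item[(i)] For the classical Steiner bundles, $X=\PP^n$ and $F=\OO(-1)$. Then $s=c_1(E)$, and condition (a) reads $k\leq s/(n+2)$. Condition (b) never holds.
\item[(ii)] Let $X=\PP^{n_1}\times\dots\times\PP^{n_p}$, $F=\OO(-1,\dots,-1)$ and $r=n$. Then $\St$ is the variety of matrices of boundary format
$$(s+n)\times s\times(n_1+1)\times\dots\times(n_p+1)$$
with non-zero hyperdeterminant (see \cite[Chapter 14, Theorem 3.1]{GKZ} and \cite{AO}).
\item[(iii)] If $X$ is a Grassmannian and $F$ its universal subbundle, we get the Steiner bundles of \cite{AM}.
\item[(iv)] If $s=f=1$, then $\St/\CC^*$ is the space of morphisms $X\to\PP^{r}$ that pull $\OO(1)$ back to $F^\vee$. For $X=\PP^n$ and $F=\OO(-d)$, $d\geq 2$, condition (b) holds with $k=d+1$.
\end{itemize}
\end{examples}

Consider the projective bundle
$$Y=\PP(S\otimes F)=\{(x,[v])\mid x\in X,\ 0\neq v\in S\otimes F_x\},\qquad y:=\dim Y=n+sf-1.$$
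Note that $t=y+1+(r-n)$. A map $A\in\cA$ lies in $\St$ if and only if $Av\neq 0$ for all $(x,[v])\in Y$. The pairs $(A,(x,[v]))$ with $Av=0$ form a vector bundle over $Y$. Hence $\cA\setminus\St$ is an irreducible variety of codimension at least $r-n+1$, and $\St$ is non-empty and connected.

\begin{defi}
Let $\eta=((x_i,[v_i]))_{i=1}^q\in Y^q$, and regard each $v_i$ as a linear map $F_{x_i}^*\to S$. The \emph{defect} $\delta(\eta)$ is the dimension of the kernel of
$$(v_1,\dots,v_q):\ F_{x_1}^*\oplus\dots\oplus F_{x_q}^*\longrightarrow S.$$
\end{defi}

\begin{lemma}\label{lem-defect}\mbox{}
\begin{itemize}
\item[(i)] If $s\geq qf$, the tuples of defect $c$ have codimension at least $c(s-qf+c)$ in $Y^q$.
\item[(ii)] Suppose that $v_1,\dots,v_q$ are linearly independent in $S\otimes V$, and let $\Lambda$ be their span. For $x\in X$, let $\Lambda_x$ be the span of those $v_i$ with $x_i=x$. Then
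$$\dim\big(\Lambda\cap(S\otimes F_x)\big)-\dim\Lambda_x\leq\delta(\eta).$$
\end{itemize}
\end{lemma}

\begin{proof}
For fixed $x_1,\dots,x_q$, part (i) is the formula for the codimension of the $s\times qf$ matrices of rank $qf-c$.

For (ii), let $I=\{i\mid x_i\neq x\}$. The left hand side is the dimension of the space of $(a_i)_{i\in I}$ such that $\sum_{i\in I}a_iv_i\in S\otimes F_x$. Since $\sigma$ is injective, there is $\lambda\in V^*$ that vanishes on $F_x$ and has non-zero restriction $\lambda_i$ to $F_{x_i}$ for all $i\in I$. Contracting with $\lambda$ gives $\sum_{i\in I}v_i(a_i\lambda_i)=0$. So $(a_i)\mapsto(a_i\lambda_i)$ embeds this space in the kernel defining $\delta(\eta)$.
\end{proof}

The following consequence will be used in Section 3.

\begin{lemma}\label{lem-dep}
Let $k$ be admissible and let $T'$ be a vector space of dimension at least $y-1$. Let $\cD(T')\subset\Hom(S\otimes V,T')$ be the set of maps that vanish on some linearly dependent family of at most $k$ non-zero vectors $v_i\in S\otimes F_{x_i}$, with the points $x_i$ distinct. Then $\cD(T')$ has codimension greater than $k$.
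\end{lemma}

\begin{proof}
Under condition (b) the set is empty, so assume (a). A minimal dependent family consists of $q\leq k-1$ independent vectors and one further vector in their span, lying over a new point. By Lemma \ref{lem-defect}, the first $q$ vectors have positive defect, and so vary in dimension at most $qy-(s-qf+1)$. Vanishing on them imposes at least $q(y-1)$ conditions. The codimension is therefore at least $s-q(f+1)+1>k$.
\end{proof}

\section{The homology of the space of Steiner bundles}

The aim of this section is the following comparison.

\begin{thm}\label{thm-homology}
If $k$ is admissible, then $H_i(\Stop,\St;\ZZ)=0$ for $i<k$.
\end{thm}

When $F^\vee$ is sufficiently jet ample, a statement of this kind follows from \cite[Theorem 2.13]{Au1}. The new case is (a). As in \cite{Va}, \cite{Mo1,Mo2} and \cite{Au1}, we approximate continuous maps by polynomial ones and use a truncated resolution of the discriminant. Kernels may have any dimension, so the resolution is built from Hermitian operators instead of simplices. All dimensions in this section are real unless stated otherwise.

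Embed $X$ as a real algebraic subset of a Euclidean space, and let $\cP_d$ be the space of real polynomial functions of degree at most $d$ on $X$. Let $\cW_d$ be the span of the products $gA$ with $g\in\cP_d$ and $A\in\cA$. Since $\cA$ generates every fibre of $\Hom(S\otimes F,T)$, the Stone--Weierstrass theorem shows that $\bigcup_d\cW_d$ is dense in the Banach space of continuous bundle maps. The set $\Stop$ is open in this space, so piecewise linear approximation gives
$$H_*(\Stop)=\varinjlim_d H_*(\Stop\cap\cW_d).$$
It is thus enough to fix $\cW=\cW_d$ and prove the theorem with $U=\Stop\cap\cW$ in place of $\Stop$. We write
$$\Sigma=\cW\setminus U,\qquad p:\cW\to Q:=\cW/\cA,\qquad a=\dim_\RR\cA,$$
and we fix a Hermitian inner product on $S\otimes V$.

\begin{lemma}\label{lem-dim}
Fix a fibre $\cA'$ of $p$ and an integer $1\leq j\leq k$. Let $N_j\subset\cA'\times Y^j$ be the semi-algebraic set of those $(w,((x_i,[v_i]))_i)$ such that $w(x_i)v_i=0$ for all $i$, and $v_i\perp v_{i'}$ whenever $i\neq i'$ and $x_i=x_{i'}$.
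\begin{itemize}
\item[(i)] The part of $N_j$ where the $v_i$ are linearly independent has dimension at most $a-2j$.
\item[(ii)] The part of $N_j$ where they are linearly dependent has dimension at most $a-2k$.
\end{itemize}
\end{lemma}

\begin{proof}
Vanishing on $q$ independent vectors imposes $qt$ independent complex conditions on $\cA'$. Since $t\geq y+1$, this proves (i).

Under condition (b) the set in (ii) is empty, so assume (a). After reordering, let $v_1,\dots,v_q$ be a basis of the span $\Lambda$ of all the $v_i$. Let $c$ be the defect of these first $q$ vectors, and let $u=j-q\geq 1$. For $i>q$, the vector $v_i$ lies in $\Lambda\cap(S\otimes F_{x_i})$ and is orthogonal to $\Lambda_{x_i}$. By Lemma \ref{lem-defect}(ii) we have $c\geq 1$, and $(x_i,[v_i])$ varies in dimension at most $2(n+c-1)$. By Lemma \ref{lem-defect}(i), this piece of $N_j$ has dimension at most
$$a+2\big(qy-c(s-qf+c)-qt+u(n+c-1)\big)\leq a-2\big(c(s-qf-u)-u(n-1)\big).$$
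Now $s-qf-u\geq 0$, so $c(s-qf-u)-u(n-1)\geq s-qf-un\geq k$.
\end{proof}

We now construct the resolution. A \emph{state} is a family $\mu=(\mu_x)_{x\in X}$ of positive semidefinite Hermitian operators on $S\otimes V$, almost all zero, such that the image of $\mu_x$ lies in $S\otimes F_x$ and $\sum_x\operatorname{tr}\mu_x=1$. Its \emph{rank} is $\sum_x\rk\mu_x$. We call $\mu$ \emph{independent} if the sum of the images of the $\mu_x$ is direct, and \emph{dependent} otherwise.

Let $B_j$ be the set of states of rank at most $j$, for $j\leq k$. The functions in $\cP_{2k}$ take arbitrary values on any $2k$ points, so
$$\mu\longmapsto\Big(g\mapsto\sum_xg(x)\mu_x\Big)$$
embeds $B_k$ in the vector space $\Hom_\RR(\cP_{2k},\End(S\otimes V))$, compatibly with convex combinations. We give $B_j$ the induced topology. By the spectral theorem, $B_j$ is the image of $Y^j\times\Delta^{j-1}$ under the map that forms a weighted sum of the orthogonal projectors onto the lines $[v_i]$, placed at the points $x_i$. Hence $B_j$ is compact and semi-algebraic. The independent states of rank $j$ form an open subset of $B_j$, defined by $\rk\sum_x\mu_x=j$.

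Put
$$R=\{(w,\mu)\in\cW\times B_{k-1}\mid w(x)\mu_x=0\text{ for all }x\}.$$
This is the zero set of the continuous function $\sum_x\operatorname{tr}(w(x)\mu_xw(x)^*)$, so the projection $\rho:R\to\Sigma$ is proper and surjective. Let $R_j^{\rm ind}$ and $R_j^{\rm dep}$ be the parts of $R$ where $\mu$ has rank $j$ and is independent or dependent, respectively. They are the successive differences of a finite filtration of $R$ by closed subsets. Finally, let
$$\Sigma_k=\Big\{w\in\Sigma\ \Big|\ \sum_x\dim_\CC\ker w(x)\geq k\Big\},$$
where the sum may be infinite.

\begin{lemma}\label{lem-res}
Let $D=a-k-2$.
\begin{itemize}
\item[(i)] Each $R_j^{\rm ind}$ is homeomorphic, over $Q$, to the product of $Q$ with its fibre over $0$.
\item[(ii)] The fibres over $Q$ of $R_j^{\rm dep}$ and of $\rho^{-1}(\Sigma_k)$ have dimension at most $D$.
\item[(iii)] The fibres of $\rho$ over $\Sigma\setminus\Sigma_k$ are contractible.
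\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\mu$ is independent of rank $j$, the equations $w(x)\mu_x=0$ are $jt$ complex linear conditions on $\cW$, and they are already independent on $\cA$. Their solution spaces form a closed family of subspaces of constant dimension, hence a vector bundle, and each of them surjects onto $Q$. A continuous splitting of this surjection gives the product structure.

(ii) Choosing orthogonal eigenvectors of the $\mu_x$, we see that a fibre of $R_j^{\rm dep}$ is covered by the product of $\Delta^{j-1}$ with the set in Lemma \ref{lem-dim}(ii), where $j\leq k-1$. If $(w,\mu)\in\rho^{-1}(\Sigma_k)$, such eigenvectors can be completed, inside the kernels of $w$, to a point of $N_k$. So a fibre of $\rho^{-1}(\Sigma_k)$ is covered by $N_k\times\Delta^{k-2}$. In both cases the dimension is at most $a-2k+(k-2)=D$.

(iii) If $w\notin\Sigma_k$, every state killed by $w$ has rank at most $k-1$. Hence $\rho^{-1}(w)$ is convex.
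\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-homology}]
Let $m=\dim Q$. The orientation class in $H^m(Q,Q\setminus 0)$ is a morphism $\ZZ_{\{0\}}\to\ZZ_Q[m]$ in the derived category of sheaves on $Q$. For every bounded complex of sheaves $\cK$ it induces a morphism
$$\gamma:\cK_0\longrightarrow R\Gamma_c(Q,\cK)[m],$$
compatible with distinguished triangles. Say that $\cK$ has \emph{level} $\leq b$ if the cone of $\gamma$ has no cohomology in degrees greater than $b$. We use three properties.
\begin{itemize}
\item For a constant complex, $\gamma$ is an isomorphism.
\item A complex concentrated in degrees at most $b$ has level $\leq b$, because $H^i_c(Q,-)$ vanishes on sheaves for $i>m$.
\item An extension of complexes of level $\leq b$ has level $\leq b$, by the five lemma.
\end{itemize}
By Lemma \ref{lem-res}(i) and (ii) and proper base change, $R(p\rho)_!\ZZ_R$ has level $\leq D$.

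Let $C$ be the cone of $\ZZ_\Sigma\to R\rho_*\ZZ_R$. The stalk of $\mathcal{H}^b(C)$ at $w\in\Sigma$ is the reduced cohomology $\widetilde H^b(\rho^{-1}(w))$. It vanishes unless $w\in\Sigma_k$ and $\dim\rho^{-1}(w)\geq b$. By Lemma \ref{lem-res}(ii), these points form a semi-algebraic set of dimension at most $D-b$ in each fibre of $p$. Hence $Rp_!C$ is concentrated in degrees at most $D$. The triangles
$$C[-1]\to\ZZ_\Sigma\to R\rho_*\ZZ_R,\qquad \ZZ_\Sigma[-1]\to\ZZ_U\to\ZZ_{\cW},$$
in which sheaves are extended by zero to $\cW$, now show that $Rp_!\ZZ_\Sigma$ has level $\leq D+1$ and that $Rp_!\ZZ_U$ has level $\leq D+2=a-k$.

For $\cK=Rp_!\ZZ_U$, the morphism $\gamma$ induces the Gysin map $H^i_c(\St)\to H^{i+m}_c(U)$ of the closed submanifold $\St=U\cap p^{-1}(0)$. By Poincar\'e duality this is the map $H_{a-i}(\St)\to H_{a-i}(U)$ induced by inclusion. Therefore $H_{a-i}(U,\St)=0$ for $i>a-k$.
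\end{proof}

\section{Steiner bundles of rank $\dim X$}

In this section we assume that $r=n$, so that $t=y+1$, and that $k$ is admissible. Dimensions are again complex. We will prove the following.

\begin{thm}\label{thm-twisted}
The group $\pi_1(\St)$ is infinite cyclic. If $\cL$ is a non-trivial local system of rank one on $\St$, over any field, then
$$H_i(\St;\cL)=0\qquad\text{for }i\leq k-2.$$
\end{thm}

The idea is to forget one row of the matrix. The possible last rows then form the complement of a hyperplane arrangement which is almost always generic in low codimension. For two polynomials in one variable, projection to one of them is used in \cite{FW} to study the Milnor fibre of the resultant.

\begin{lemma}\label{lem-arr}
Let $N$ be the complement of $M\geq 1$ linear hyperplanes in a vector space, and suppose that any $\min(k,M)$ of their equations are independent. Then $\pi_1(N)$ is abelian, and $H_i(N;\cL)=0$ for $i\leq k-2$ and every non-trivial local system $\cL$ of rank one over a field.
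\end{lemma}

\begin{proof}
A torus has no homology with coefficients in a non-trivial local system of rank one. This settles the case $M\leq k$, in which $N$ is homotopy equivalent to $(S^1)^M$.

If $M>k$, let $L$ be a general affine subspace of dimension $k-1\geq 2$. By the Lefschetz theorem for hypersurface complements \cite{HL}, the inclusion $N\cap L\subset N$ is $(k-1)$-connected. The hyperplanes cut on $L$ are in general position. By Hattori's theorem \cite{Ha}, $N\cap L$ is therefore homotopy equivalent to the $(k-1)$-skeleton of $(S^1)^M$. Both claims follow.
\end{proof}

The morphism $Y\to\PP(S\otimes V)$ given by $\OO_Y(1)$ is generically injective. Indeed, under (b) it is injective, and under (a) a general $v\in S\otimes F_x$ has rank $f$ and so determines $F_x$. In particular the class $\xi=c_1(\OO_Y(1))$ satisfies
\begin{equation}\label{eq-pos}
\xi^y>0,\qquad \xi^{y-1}\cdot H>0,
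\end{equation}
where $H$ is the pull-back of a very ample divisor on $X$.

Write $T=T'\oplus\CC$, so that $\dim T'=y$, and consider the projection
$$\varphi:\St\longrightarrow\Hom(S\otimes V,T'),\qquad (A',g)\longmapsto A'.$$
A map $A'$ is a $y$-tuple of sections of $\OO_Y(1)$. Its zero scheme $Z(A')\subset Y$ is non-empty by (\ref{eq-pos}), and
$$\varphi^{-1}(A')=\{g\in(S\otimes V)^*\mid g(v)\neq 0\text{ for all }(x,[v])\in Z(A')\}.$$

Suppose that this fibre is non-empty and that $A'\notin\cD(T')$. The first condition forces the points of $Z(A')$ to lie over distinct points of $X$. By the second, any $k$ or fewer of the corresponding vectors are independent. In particular $Z(A')$ injects into $\PP(S\otimes V)$. Its image misses a hyperplane, so $Z(A')$ is finite. Thus $\varphi^{-1}(A')$ is an arrangement complement as in Lemma \ref{lem-arr}.

This applies to a general $A'$. It follows that $\cA\setminus\St$ is an irreducible hypersurface that dominates $\Hom(S\otimes V,T')$. Hence $H_1(\St;\ZZ)$ is infinite cyclic, generated by a meridian.

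\begin{defi}
A point $A'\in\varphi(\St)$ is \emph{good} if $A'\notin\cD(T')$ and $Z(A')$ has at least one reduced point. Otherwise it is \emph{bad}.
\end{defi}

\begin{lemma}\label{lem-good}
If $A'$ is good, every non-trivial local system of rank one on $\St$ is non-trivial on $\varphi^{-1}(A')$.
\end{lemma}

\begin{proof}
Let $z=(x,[v])$ be a reduced point of $Z(A')$. Choose $g_0$ vanishing on $v$ and at no other point of $Z(A')$, so that $z$ is the only zero of $(A',g_0)$ on $Y$. By the implicit function theorem, each $A'_1$ close to $A'$ has a unique zero close to $z$, represented by a vector $v(A_1')$ that depends holomorphically on $A'_1$. Since $Y$ is compact, the hypersurface $\cA\setminus\St$ is given near $(A',g_0)$ by the equation $g(v(A'_1))=0$. It is therefore smooth there and transverse to $\{A'\}\times(S\otimes V)^*$. So $\varphi^{-1}(A')$ contains a meridian.
\end{proof}

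\begin{prop}\label{prop-bad}
The bad points have codimension at least $\ell:=\lfloor k/2\rfloor$ in $\Hom(S\otimes V,T')$.
\end{prop}

\begin{proof}
By Lemma \ref{lem-dep} we only need to consider bad points $A'\notin\cD(T')$. For these $Z(A')$ is finite and nowhere reduced. We distinguish two cases.

\medskip
\noindent\textbf{Case 1: $Z(A')$ has at least $\ell$ points.} Consider the constructible set of tuples $(A',z_1,\dots,z_\ell)$, where $A'$ is such a bad point and the $z_i=(x_i,[v_i])$ are distinct points of $Z(A')$. Its projection to $\Hom(S\otimes V,T')$ has finite fibres. In characteristic zero, this projection is therefore an immersion at a general point of each irreducible component.

Let $(\dot A,\dot z_1,\dots,\dot z_\ell)$ be a tangent vector at such a point. Differentiating the equation $A'v_i=0$ shows that $\dot Av_i$ lies in the image of the differential $T_{z_i}Y\to T'$ of the section $A'$. This image is a proper subspace of $T'$, because $\dim Y=\dim T'$ and $z_i$ is not a reduced point of $Z(A')$. The vectors $v_1,\dots,v_\ell$ are independent, so $\dot A$ satisfies at least $\ell$ independent linear conditions.

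\medskip
\noindent\textbf{Case 2: $Z(A')$ has fewer than $\ell$ points.} Write $T'=T''\oplus\CC$ and $A'=(A'',g')$. By Lemma \ref{lem-dep} we may assume that $A''\notin\cD(T'')$. We fix such an $A''$, occurring for some $g'$, and bound the dimension of the set of possible $g'$.

The zero locus $Z(A'')\subset Y$ injects into $\PP(S\otimes V)$ and has a finite hyperplane section, so its dimension is at most one. It is defined by $y-1$ sections of $\OO_Y(1)$, so it is a curve of class $\xi^{y-1}$. By (\ref{eq-pos}) it has an irreducible component $C_0$ that is not contained in a fibre of $Y\to X$. Since $A''\notin\cD(T'')$, the vectors of $C_0$ span a subspace $\Lambda\subset S\otimes V$ of dimension at least $k$.

Each $g'$ under consideration has at most $\ell-1$ zeros on $C_0$. The divisors of the corresponding sections on the normalization of $C_0$ have fixed degree, so they depend on at most $\ell-1$ parameters. Such a divisor determines $g'|_\Lambda$ up to a scalar. Hence these $g'$ have codimension at least $k-\ell\geq\ell$.
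\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-twisted}]
The morphism $\varphi$ is smooth, with connected fibres. The complement of its image contains no hypersurface, since the preimage of such a hypersurface in $\cA$ would be a component of $\cA\setminus\St$ that does not dominate $\Hom(S\otimes V,T')$. For a dominant morphism of smooth varieties with these properties, the fundamental groups of a general fibre, the source and the target form a right exact sequence \cite[Lemma 1.5]{N}. So $\pi_1(\St)$ is a quotient of the fundamental group of a general fibre, which is abelian by Lemma \ref{lem-arr}. Therefore $\pi_1(\St)=H_1(\St;\ZZ)\simeq\ZZ$.

Let $b=\dim\Hom(S\otimes V,T')$ and $e=\dim(S\otimes V)$, and consider the spectral sequence
$$E_2^{p,q}=H^p_c\big(\Hom(S\otimes V,T'),R^q\varphi_!\cL\big)\Longrightarrow H^{p+q}_c(\St;\cL).$$
The stalk of $R^q\varphi_!\cL$ at $A'$ is $H_{2e-q}(\varphi^{-1}(A');\cL)$, which vanishes for $q>2e$. For $q\geq 2e-k+2$ it vanishes unless $A'$ is bad, by Lemmas \ref{lem-arr} and \ref{lem-good}. For these $q$, Proposition \ref{prop-bad} shows that $E_2^{p,q}=0$ when $p>2b-2\ell$. Since $2\ell\geq k-1$, every non-zero term of the spectral sequence satisfies
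$$p+q\leq 2b+2e-k+1.$$
The theorem follows by Poincar\'e duality on $\St$, which has real dimension $2b+2e$.
\end{proof}

\section{The comparison theorem}

We can now state the main result. Its proof occupies this section.

\begin{thm}\label{thm-main}
Let $X$ be a connected smooth complex projective variety of dimension $n\geq 1$. Let $F$ be a vector bundle of rank $f$ on $X$ such that $F^\vee$ is globally generated and $\sigma:X\to G(f,H^0(F^\vee)^*)$ is injective. Suppose that $r=t-sf\geq n$, and let $k$ be admissible. Then the inclusion
$$\St\hookrightarrow\Stop$$
is $(k-1)$-connected. In particular,
$$\pi_i(\St)\simeq\pi_i(\Stop)\qquad\text{for }1\leq i\leq\frac{s}{n+f+1}-2.$$
\end{thm}

Recall that $U(t)/U(r)$ is $2r$-connected and that $\pi_{2r+1}(U(t)/U(r))\simeq\ZZ$. The real dimension of $X$ is $2n$. By obstruction theory, $\Stop$ is connected, it is simply connected if $r>n$, and $\pi_1(\Stop)\simeq H^{2n}(X;\ZZ)\simeq\ZZ$ if $r=n$. Moreover, $\Stop$ is a space of sections over a finite complex of a bundle with simply connected fibre of finite type. It is therefore nilpotent, with finitely generated homotopy groups \cite{Mol}.

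\subsection{The case $r>n$}

The complement of $\St$ in $\cA$ has complex codimension at least two, so both spaces are simply connected. The result follows from Theorem \ref{thm-homology} and the relative Hurewicz theorem.

\subsection{The case $r=n$}

Both fundamental groups are infinite cyclic, by Theorem \ref{thm-twisted} and the remarks above. Since $k\geq 3$, Theorem \ref{thm-homology} shows that the inclusion identifies them. Let $C_*$ be the relative singular chain complex of the pair of universal covers. It is a complex of free modules over the noetherian ring $P=\ZZ[z,z^{-1}]$.

The modules $H_i(C_*)$ are finitely generated over $P$. Indeed, $\St$ has the homotopy type of a finite complex, and the universal cover of $\Stop$ has finitely generated homology groups. By the relative Hurewicz theorem, it is enough to prove that $H_i(C_*)=0$ for $i<k$.

Suppose not, and let $i<k$ be the least index with $H_i(C_*)\neq 0$. By Nakayama's lemma there is a maximal ideal of $P$, with residue field $\kappa$, such that
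$$0\neq H_i(C_*)\otimes_P\kappa=H_i(C_*\otimes_P\kappa)=H_i(\Stop,\St;\cL).$$
Here $\cL$ is the local system of rank one over $\kappa$ whose monodromy is the image $\chi$ of $z$. If $\chi=1$, this contradicts Theorem \ref{thm-homology}.

Suppose that $\chi\neq 1$. As $\Stop$ is nilpotent, $z$ acts unipotently on each homology group of its universal cover \cite[Chapter II]{HMR}. So $z-\chi$ acts invertibly on the homology of this cover with coefficients in $\kappa$, and $H_*(\Stop;\cL)=0$. Consequently
$$H_i(\Stop,\St;\cL)\simeq H_{i-1}(\St;\cL),$$
which vanishes by Theorem \ref{thm-twisted}. This contradiction finishes the proof of Theorem \ref{thm-main}.

\begin{remark}
For $X=\PP^1$, $F=\OO(-d)$ with $d\geq 2$, $s=1$ and $t=2$, the theorem says that the inclusion is $d$-connected, which is Segal's range for rational functions \cite{Se}. We do not claim that the constant $n+f+1$ in condition (a) is optimal.
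\end{remark}

\section{Applications}

We apply Theorem \ref{thm-main} first with $s=1$ and then with $s$ large.

\subsection{Holomorphic maps to projective space}

Let $\alpha\in H^2(X;\ZZ)$ be the class of a holomorphic line bundle. Following \cite{Au2}, let $d(\alpha)$ be the largest $d$ such that the sections of every line bundle of class $\alpha$ take arbitrary values at any $d+1$ distinct points.

\begin{thm}\label{thm-segal}
Let $m\geq\dim X$. Suppose that $\alpha-c_1(K_X)$ is ample and that $d(\alpha)\geq 2$. Then the inclusion
$$\Hol_\alpha(X,\PP^m)\hookrightarrow\Map_\alpha(X,\PP^m)$$
of holomorphic into continuous maps of degree $\alpha$ is $(d(\alpha)-1)$-connected.
\end{thm}

\begin{proof}
We use the description in \cite[\S\S 2 and 4]{Au2}. The space $\Hol_\alpha(X,\PP^m)$ is an open subset of a projective bundle over $\Pic^\alpha(X)$, so its projection to $\Pic^\alpha(X)$ is a Serre microfibration. The inclusion factors through a fibre bundle over $\Pic^\alpha(X)$ whose total space maps to $\Map_\alpha(X,\PP^m)$ by a weak equivalence. Over a line bundle $L$, the map on fibres is $\St/\CC^*\to\Stop/\CC^*$, for $F=L^\vee$, $s=1$ and $t=m+1$.

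The integer $d(\alpha)+1$ is admissible, so the maps on fibres are $d(\alpha)$-connected by Theorem \ref{thm-main}. By \cite[Theorem 1.3]{R}, a map from a Serre microfibration to a Serre fibration which is $(c+1)$-connected on fibres, with $c\geq 1$, is $c$-connected.
\end{proof}

The corresponding statement for homology is \cite[Theorem A]{Au2}, where the statement for homotopy is deduced when $X$ is simply connected and $m>\dim X$. The case $m=\dim X$ of Theorem \ref{thm-segal} answers the question in \cite[\S 1.2]{Au2} for every $X$.

\subsection{Homotopy groups and hyperdeterminants}

The rational homotopy type of $\Stop$ is given by a standard computation.

\begin{prop}\label{prop-rational}
The rationalization of $\Stop$ is a product of Eilenberg--Mac Lane spaces, and
$$\pi_i(\Stop)\otimes\QQ\simeq\bigoplus_{j=r+1}^{t}H^{2j-1-i}(X;\QQ)\qquad(i\geq 1).$$
If $k$ is admissible, the same formula holds for $\pi_i(\St)\otimes\QQ$ when $1\leq i\leq k-2$.
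\end{prop}

\begin{proof}
The rational cohomology of $U(t)/U(r)$ is an exterior algebra on classes of degrees $2j-1$, $r<j\leq t$. In the Stiefel bundle over $X$ these classes transgress to the Segre classes of $S\otimes F$ in $H^{2j}(X;\QQ)$, as one sees from the universal case, whose total space is a Grassmannian. These groups vanish, since $j>n$, so the classes extend to the total space. They define a fibrewise rationalization with target $X\times\prod_jK(\QQ,2j-1)$. This induces a rationalization of section spaces \cite{Mol}, and
$$\Map(X,K(\QQ,m))\simeq\prod_iK(H^{m-i}(X;\QQ),i).$$
The last statement follows from Theorem \ref{thm-main}.
\end{proof}

Taking $X$ as in Example \ref{ex}(ii), we obtain the following.

\begin{cor}\label{cor-hyperdet}
Let $n=n_1+\dots+n_p$, $X=\PP^{n_1}\times\dots\times\PP^{n_p}$ and $1\leq i\leq s/(n+2)-2$. The $i$-th homotopy group of the variety of nondegenerate matrices of format $(s+n)\times s\times(n_1+1)\times\dots\times(n_p+1)$ is that of the space of continuous fibrewise injections $\OO(-1,\dots,-1)^s\to\OO_X^{s+n}$. It is infinite cyclic for $i=1$, finite for $i$ even, and of rank $\sum_{m>n-j}b_{2m}(X)$ for $i=2j-1$.
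\end{cor}

For boundary formats with $s$ large, this reduces the problem in \cite{O}, in a stable range, to the homotopy theory of Stiefel manifolds, and solves it there rationally. Our method says nothing about interior formats.

\subsection{The moduli space of Steiner bundles on $\PP^n$}

Let $X=\PP^n$ with $n\geq 2$, $F=\OO(-1)$ and $r=n$. These Steiner bundles are stable \cite{BS}, so the group $G=(GL(S)\times GL(T))/\CC^*$ acts freely on the affine variety $\St$. By Luna's slice theorem, $\St$ is a principal $G$-bundle over $\cM_{n,s}=\St/G$. This quotient is the moduli space of rank $n$ Steiner bundles with $c_1=s$, an open subset of the moduli space of stable bundles on $\PP^n$ (see \cite{AO}).

\begin{thm}\label{thm-moduli}
Suppose that $k=\lfloor s/(n+2)\rfloor\geq 3$.
\begin{itemize}
\item[(i)] The group $\pi_1(\cM_{n,s})$ is cyclic of order $\gcd\left(\binom{s+n}{n},\binom{s+n-1}{n}\right)$.
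\item[(ii)] In degrees at most $k-2$, the ring $H^*(\cM_{n,s};\QQ)$ is the exterior algebra with
$$\min(j-2,\,n-1)\ \text{ generators of degree }2j-1,\qquad j=3,4,5,\dots$$
In particular it does not depend on $s$ in this range.
\end{itemize}
\end{thm}

\begin{proof}
(i) The hyperdeterminant identifies $\pi_1(\St)$ with $\pi_1(\CC^*)$. Its degree is $s\binom{s+n}{n}$ (see \cite{GKZ}), so it transforms under $GL(S)$ and $GL(T)$ by the powers $-\binom{s+n}{n}$ and $\binom{s+n-1}{n}$ of the determinant. Now use the exact sequence $\pi_1(G)\to\pi_1(\St)\to\pi_1(\cM_{n,s})\to 1$.

(ii) We first show that an orbit map $G\to\Stop$ is injective on rational homotopy. An element of $\pi_{2j-1}(GL(S)\times GL(T))$ defines by clutching two bundles $\mathcal S$ and $\mathcal T$ on the sphere $\mathbb S^{2j}$. It is determined rationally by
$$c_j(\mathcal S)=\alpha u,\qquad c_j(\mathcal T)=\beta u,$$
where $u$ generates $H^{2j}(\mathbb S^{2j})$. If the element dies in $\Stop$, a null-homotopy gives a fibrewise injection $\mathcal S\otimes\OO(-1)\to\mathcal T$ on $\mathbb S^{2j}\times\PP^n$. With $h=c_1(\OO(1))$, its cokernel has total Chern class
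\begin{equation}\label{eq-chern}
\frac{1+\beta u}{(1-h)^s+\alpha u(1-h)^{s-j}}=(1-h)^{-s}+u\left(\beta(1-h)^{-s}-\alpha(1-h)^{-s-j}\right).
\end{equation}
The cokernel has rank $n$, so
$$\beta\binom{s+m-1}{m}=\alpha\binom{s+j+m-1}{m}\qquad\text{whenever }0\leq m\leq n<m+j.$$
For $j\geq 2$, the equations for $m=n-1$ and $m=n$ are independent, so $\alpha=\beta=0$. For $j=1$, the single equation says that $(\alpha,\beta)$ is proportional to $(s,t)$, which is the class of the scalar subgroup $\CC^*$. This proves the injectivity.

Let $\cM^{\rm top}=\Stop\times_GEG$. By Theorem \ref{thm-main}, the map $\cM_{n,s}\simeq\St\times_GEG\to\cM^{\rm top}$ is $(k-1)$-connected. The space $\cM^{\rm top}$ is nilpotent, since it fibres over the simply connected space $BG$ with nilpotent fibre. By the injectivity just proved, $\pi_*(\cM^{\rm top})\otimes\QQ$ is the quotient of $\pi_*(\Stop)\otimes\QQ$ by $\pi_*(G)\otimes\QQ$.

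By Proposition \ref{prop-rational}, $\Stop$ is rationally a product of spaces $K(\QQ,2j-1)$, with $\min(j,n+1)$ factors for each $j\leq s$. A suitable subproduct therefore maps by an equivalence to the rationalization of $\cM^{\rm top}$. Finally, $\pi_{2j-1}(G)$ has rank $1$ for $j=1$ and rank $2$ for $2\leq j\leq s$. Subtracting these ranks gives the statement.
\end{proof}

The first stable class thus appears in degree $5$. We finish by showing that the Schwarzenberger bundles detect it, together with one generator in each odd degree up to $2n+1$. Recall that each rational normal curve in the dual of $\PP^n$ defines a Schwarzenberger bundle with $c_1=s$ (see \cite{DK}). This gives a map
$$\iota:PGL_{n+1}/PGL_2\longrightarrow\cM_{n,s}.$$

\begin{prop}\label{prop-schw}
For $s\geq 2$, the map $\iota$ is injective on $\pi_i\otimes\QQ$ for all $i\geq 2$. If $s\geq(n+2)(2n+3)$, it induces a surjection from $H^*(\cM_{n,s};\QQ)$ onto
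$$H^*(PGL_{n+1}/PGL_2;\QQ)=\textstyle\bigwedge(x_5,x_7,\dots,x_{2n+1}).$$
\end{prop}

\begin{proof}
The rational homotopy of $PGL_{n+1}/PGL_2$ has one generator in each degree $2j-1$ with $3\leq j\leq n+1$, and it comes from $SL(V)$. Take a class in $\pi_{2j-1}(SL(V))$ that dies in $\cM_{n,s}$. It defines a bundle $\mathcal V$ on $\mathbb S^{2j}$ with $c_j(\mathcal V)=\nu u$, and we must show that $\nu=0$.

The image of this class in $\pi_{2j-1}(\St)$ comes from $GL(S)\times GL(T)$. As in the previous proof, we get a fibrewise injection $\mathcal S\otimes\OO(-1)\to\mathcal T$, now on $\PP(\mathcal V)$. The Chern class of its cokernel is still given by (\ref{eq-chern}), but now $h^{n+1}=-\nu uh^{n+1-j}$. The vanishing of $c_i$ for $i=n+1,n+2,n+3$ reads
$$\beta\binom{s+i-j-1}{i-j}-\nu\binom{s+i-1}{i}=\alpha\binom{s+i-1}{i-j}.$$
Write $[m]_j=m(m-1)\cdots(m-j+1)$. Dividing by the last binomial coefficient, we find that $\beta/[i+s-1]_j-\nu/[i]_j$ takes the same value for these three indices. Taking differences gives
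$$\frac{\beta}{[i+s]_{j+1}}=\frac{\nu}{[i+1]_{j+1}}\qquad(i=n+1,\,n+2).$$
For $s\geq 2$ the ratio $[i+s]_{j+1}/[i+1]_{j+1}$ is strictly decreasing in $i$. Hence $\nu=0$.

If $s\geq(n+2)(2n+3)$, the proof of Theorem \ref{thm-moduli} shows that the rational Hurewicz map of $\cM_{n,s}$ is injective in degrees at most $2n+1$. So, for $3\leq j\leq n+1$, some class in $H^{2j-1}(\cM_{n,s};\QQ)$ is non-zero on the image of the generator of degree $2j-1$. The pull-backs of these classes define a rational equivalence from $PGL_{n+1}/PGL_2$ to $\prod_jK(\QQ,2j-1)$, and so generate its cohomology.
\end{proof}

\end{document}
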